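\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{mytheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{cyr}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{cyr}{"58}

\def\C{{\mathbb C}}
\def\E{{\mathcal E}}
\def\F{{\mathbb F}}
\def\K{{\mathscr K}}
\def\O{{\mathcal O}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\m{{\mathfrak m}}
\def\ab{{\mathrm{ab}}}
\def\nil{{\mathrm{nil}}}
\def\pet{{\mathrm{proet}}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\cork}{corank}
\DeclareMathOperator{\Gal}{Gal}
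\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Capitulation of Tate--Shafarevich groups]
{Capitulation of Tate--Shafarevich groups over complex function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer, over the function fields of complex curves, the question of Jetchev and Clark on abelian points of locally trivial genus one curves.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}
Let $K$ be the function field of a smooth projective connected complex curve $C$ and let $E$ be an elliptic curve over $K$. The Tate--Shafarevich group $\Sha(E/K)$ classifies the torsors under $E$ that are \emph{locally trivial}, that is, have a point over the completion $K_x$ for every $x\in C$. An element of $\Sha(E/K)$ is said to \emph{capitulate} in an extension $L/K$ if its image in $\coh^1(L,E)$ is zero, which means that the corresponding genus one curve has an $L$-point.

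By the principal ideal theorem, every ideal class of a number field capitulates in an abelian extension. Prompted by a question of Jetchev, Clark \cite[\S 4.4]{cla06} asks for the analogue: given $n$, does every locally trivial genus one curve of index $n$ over a number field have a point over an abelian extension? \c{C}iperiani and Wiles \cite{cw08} find points over solvable extensions, for locally trivial curves over $\Q$ with semistable Jacobian. On the other side, Frey \cite{fre73} and Clark construct torsors without abelian points, but theirs are not locally trivial. In this paper, we answer the question with $K$ in place of the number field, and we determine the curves $E$ for which all of $\Sha(E/K)$ capitulates in abelian extensions.

Let $K^\ab$ and $K^\nil$ be the composita of all finite abelian, respectively nilpotent, extensions of $K$. Put
$$\K^\ab=\ker\bigl(\Sha(E/K)\longrightarrow \coh^1(K^\ab,E)\bigr)$$
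and define $\K^\nil$ in the same way, so that $\K^\ab\subset\K^\nil$. Let $X\longrightarrow C$ be the relatively minimal elliptic surface with generic fibre $E$. Write $p_g$, $h^{1,1}$ for its Hodge numbers and $\rho$ for its Picard number. For every prime $p$, the group $\Sha(E/K)[p^\infty]$ has corank $2p_g+h^{1,1}-\rho$. We call $E$ \emph{constant} if it is $K$-isomorphic to a curve defined over $\C$.

\begin{mytheorem}\label{t:all}
Suppose $E$ is not constant. Then, for infinitely many primes $p$,
\begin{equation}\label{e:main}
\cork\bigl(\Sha(E/K)/\K^\nil\bigr)[p^\infty]\geq 2p_g.
\end{equation}
If $j=j(E)\notin\C$, then \eqref{e:main} holds for every $p>2[K:\C(j)]+1$, and it holds with $\K^\ab$ in place of $\K^\nil$ for every odd $p$.

For an arbitrary $E$, we have $\K^\ab=\Sha(E/K)$ if and only if $E$ is constant or $p_g=0$.
\end{mytheorem}

If $\rho=h^{1,1}$, then \eqref{e:main} is an equality and says that $\K^\nil[p^\infty]$ is finite. Theorem \ref{t:all} is proved in \S\ref{su:kernel}. We identify $\C$ with $\C_p$ and study the torsors at a valuation of $K$ with residue characteristic $p$, where $E$ is ordinary. The main step, Proposition \ref{p:key}, shows that a divisible family of capitulating classes is annihilated by the Hodge--Tate map to the $2$-forms on $X$.

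The question for a given index has the following answer, obtained in \S\ref{su:tate} by an elementary construction.

\begin{mytheorem}\label{t:index}
Every locally trivial genus one curve of index $n$ over $K$ has a $K^\ab$-point if and only if $n\leq 2$.
\end{mytheorem}

For a very general curve over $\C(t)$, we can compute the kernel exactly. Let $D_n$ be the dihedral group of order $2n$.

\begin{mytheorem}\label{t:generic}
Let $K=\C(t)$ and $d\geq 2$. Let $E$ be the curve $y^2=x^3+A(t)x+B(t)$, where $A$, $B$ are polynomials of degrees $4d$, $6d$ whose $10d+2$ coefficients are algebraically independent over $\Q$. If an element of $\Sha(E/K)$ of order $n\geq 3$ capitulates in a finite Galois extension $L/K$, then $D_n$ is a subquotient of $\Gal(L/K)$. We have
$$\Sha(E/K)\simeq(\Q/\Z)^{12d-4},\qquad \K^\ab=\Sha(E/K)[2],$$
and $\K^\nil$ is $2$-primary.
\end{mytheorem}

Theorem \ref{t:generic} is proved in \S\ref{su:generic}, by degenerating $E$ to one of the curves used for Theorem \ref{t:index} and then moving the given class by monodromy.

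The closest earlier result that we know concerns restricted ramification. Suppose $j(E)\notin\C$ and let $K_S^\ab$ be the maximal abelian extension of $K$ unramified outside a finite set $S$. Dolce and Tropeano \cite[Theorem A]{dt26} prove that $E(K_S^\ab)$ is finitely generated, and it follows that only finitely many classes capitulate in $K_S^\ab$. This gives no bound on the union over all $S$, since the quadratic extensions alone make the rank of $E(K^\ab)$ infinite.

The use of valuations to exclude abelian or solvable points comes from \cite{fre73,pal04,cla06}. Our two local invariants are modelled on the descriptions of torsors by Gerritzen \cite{ger73} for toric reduction and by Coates and Greenberg \cite{cg96} for ordinary reduction. That differential forms keep $p$-adic cohomology classes from vanishing near the generic point of a special fibre is an idea of Bloch and Esnault \cite{be96}, developed by Farb, Kisin and Wolfson \cite{fkw24} and, for Brauer groups, by Bright and Newton \cite{bn23}. Lemma \ref{l:ht} is a version of it.

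We do not settle the question over number fields. Our obstructions lie at valuations that are non-trivial on the constant field, and a number field has no counterpart of these. The method also leaves open the existence of metabelian points over $K$, and the finiteness of $\K^\ab[p^\infty]$ for an arbitrary non-constant $E$.

\subsection{Notation and preliminary remarks}\label{su:notation}
The absolute Galois group of a field $F$ is denoted $G_F$. The cohomology of schemes is \'etale cohomology. We write $\O$ for the valuation ring of $\C_p$ and $\m$ for its maximal ideal. The fields $\C$, $\C_p$ and $\overline{\C((s))}$ are algebraically closed, of characteristic $0$ and of the same uncountable cardinality. Hence an embedding of a countable subfield of one of them into another extends to an isomorphism.

For a field $F\supset K$, let $\Br_0(E_F)\subset\Br(E_F)$ consist of the classes vanishing at the origin. The Hochschild--Serre spectral sequence gives an isomorphism
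\begin{equation}\label{e:br}
\Br_0(E_F)\simeq\coh^1(F,E).
\end{equation}
It is functorial in $F$, and under it the pull-back by an isogeny corresponds to the map induced by the dual isogeny. By Tsen's theorem $\Br(K)=0$, so $\Br(E)=\coh^1(K,E)$. This identifies $\Br(X)$ with $\Sha(E/K)$ \cite[\S 4]{gro68}. Thus, the Kummer sequence yields
\begin{equation}\label{e:kummer}
0\longrightarrow \NS(X)/n\longrightarrow\coh^2(X,\mu_n)\longrightarrow\Sha(E/K)[n]\longrightarrow 0.
\end{equation}

A torsor of order $n$ in $\coh^1(K,E)$ carries a $K$-rational divisor class of degree $n$. Since $\Br(K)=0$, this class contains a $K$-rational divisor, which can be taken effective by Riemann--Roch. Therefore, the index of the torsor is $n$, and it has a point of degree $n$. In particular,
\begin{equation}\label{e:two}
\Sha(E/K)[2]\subset\K^\ab.
\end{equation}

\section{Torsors and differential forms}\label{s:forms}
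Throughout this section, $p$ is an odd prime.

\subsection{The Hodge--Tate map}\label{su:ht}
Let $Y$ be a smooth rigid surface over $\C_p$ and let $\nu$ be the projection from its pro-\'etale site to its \'etale site. Then $\mathrm R^i\nu_*\widehat\O_Y\simeq\Omega_Y^i(-i)$ \cite[\S 3]{sch13b}. The map $\Z_p\longrightarrow\widehat\O_Y$ and the edge map of the Leray spectral sequence therefore give
$$h_Y:\coh^2(Y_\pet,\Z_p(1))\longrightarrow\coh^0(Y,\Omega_Y^2)(-1),$$
which commutes with \'etale pull-back. When no Galois action is involved, we fix a generator of $\Z_p(1)$ and drop the twist. We need the following facts; see \cite[\S 5]{sch13a}, \cite[\S 3]{sch13b} and \cite[\S 8]{bms18}.

\begin{theorem}[Faltings, Scholze]\label{t:ht}
\begin{enumerate}
\item[(a)] Suppose $Y$ comes from a smooth projective surface over a finite extension $F$ of $\Q_p$. Then, as semilinear $G_F$-modules,
$$\coh^2(Y,\Z_p(1))\otimes\C_p\simeq\C_p(-1)^{p_g}\oplus\C_p^{h^{1,1}}\oplus\C_p(1)^{p_g},$$
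and the kernel of $h_Y\otimes\C_p$ is the sum of the last two terms.
\item[(b)] Suppose $Y$ is the generic fibre of the $p$-adic completion $\widehat R$ of an \'etale $\O[T_1^{\pm1},T_2^{\pm1}]$-algebra $R$. Then the image of $h_Y$ lies in $p^{-1}\widehat R\cdot\eta$, where $\eta=d\log T_1\wedge d\log T_2$.
\end{enumerate}
\end{theorem}

Part (b) comes from the computation of $\coh^2(Y_\pet,\widehat\O_Y^+)$ on the perfectoid cover obtained by extracting $p$-power roots of $T_1,T_2$. This group is almost isomorphic to the direct sum of $\widehat R\cdot\eta$ and a module killed by $\zeta_p-1$. What matters below is that the factor $p^{-1}$ does not depend on $R$.

Now let $Y$ be a smooth projective connected surface over $\C_p$. A \emph{chart} of $Y$ will mean a smooth $\O$-algebra $R$ such that $R/\m R$ is a domain and $\Spec R[1/p]$ is an open subscheme of $Y$. The strict henselization $R^{sh}$ of $R$ at $\m R$ is a valuation ring of rank one, so $F_R:=R^{sh}[1/p]$ is a field.

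\begin{lemma}\label{l:ht}
Let $R$ be a chart of $Y$ and let $\beta\in\coh^2(Y,\Z_p(1))$. If the image of $\beta$ in $\coh^2(F_R,\mu_{p^m})$ is zero for every $m$, then $h_Y(\beta)=0$.
\end{lemma}
\begin{proof}
After inverting an element outside $\m R$, we may assume that $R$ is \'etale over $\O[T_1^{\pm1},T_2^{\pm1}]$. The generic fibre $V$ of $\widehat R$ is a non-empty open affinoid in $Y$. Suppose $h_Y(\beta)\neq0$. Since $Y$ is connected, this form is non-zero on $V$, and we can write
$$h_Y(\beta)|_V=\lambda f\cdot\eta,\qquad \lambda\in\C_p^*,\quad f\in\widehat R\smallsetminus\m\widehat R.$$

Fix $m$. The ring $R^{sh}$ is a filtered colimit of \'etale $R$-algebras $R'$ with $R'/\m R'\neq0$, so $\beta\bmod p^m$ vanishes on $\Spec R'[1/p]$ for one of them. It then vanishes on the generic fibre $V'$ of $\widehat{R'}$. Hence the pull-back of $\beta$ is divisible by $p^m$ in $\coh^2(V'_\pet,\Z_p(1))$, and Theorem \ref{t:ht}(b) gives $\lambda f\in p^{m-1}\widehat{R'}$. The map $R/\m R\longrightarrow R'/\m R'$ is flat, from a domain to a non-zero ring, and hence is injective. Thus $f\notin\m\widehat{R'}$, which forces $|\lambda|\leq|p|^{m-1}$. This cannot hold for all $m$.
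\end{proof}

\subsection{Ordinary valuations}\label{su:ordinary}
\begin{definition}
Let $\iota:\C\longrightarrow\C_p$ be a field isomorphism. An \emph{ordinary valuation over $\iota$} is a real valuation $v$ of $K$ extending the one induced on $\C$ by $\iota$, such that its residue field $\kappa$ is transcendental over $\bar\F_p$ and $E$ has good ordinary reduction $\tilde E/\kappa$ at $v$.
\end{definition}

Fix such $\iota$ and $v$, and regard $C$ and $X$ as varieties over $\C_p$. Let $G_v\subset G_K$ be a decomposition group and $I_v$ its inertia subgroup. The group $G_v/I_v=G_\kappa$ acts on $\tilde E(\bar\kappa)[p^\infty]\simeq\Q_p/\Z_p$ through a character
$$\psi_v:G_v\longrightarrow\Z_p^*.$$
The reduction map $E(\bar K)\longrightarrow\tilde E(\bar\kappa)$ is $G_v$-equivariant, and $I_v$ acts trivially on its target. So we obtain a homomorphism
$$r_v:\coh^1(K,E)\longrightarrow\Hom(I_v,\tilde E(\bar\kappa))^{G_v}.$$

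\begin{lemma}\label{l:comm}
Let $\xi\in\coh^1(K,E)[p^\infty]$, $\sigma\in G_v$ and $a=\psi_v(\sigma)-1$. If $\xi$ becomes trivial over $K^\ab$, then $a\cdot r_v(\xi)=0$. If it becomes trivial over $K^\nil$, then $a^c\cdot r_v(\xi)=0$ for some $c\geq 1$.
\end{lemma}
\begin{proof}
Suppose $\xi$ becomes trivial over a finite Galois extension $L/K$ whose group is nilpotent of class at most $c$. Then $r=r_v(\xi)$ factors through the image of $I_v$ in $\Gal(L/K)$. Its values are $p$-primary, so the equivariance reads
$$r(\sigma\tau\sigma^{-1}\tau^{-1})=a\cdot r(\tau),\qquad \tau\in I_v.$$
Applying this $c$ times, we get $a^c\cdot r=0$.
\end{proof}

By the semistable reduction theorem, the valuation ring $\O_v$ is the local ring of a semistable $\O$-model of $C$ at a generic point of the special fibre; see \cite[\S\S 3--4]{bpr13}. The elliptic scheme $\E/\O_v$ with generic fibre $E$ extends over a smooth neighbourhood of that point. A small affine neighbourhood of the generic point of $\tilde E$ in the total space is then a chart $R$ of $X$.

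\begin{lemma}\label{l:brauer}
If $\xi\in\coh^1(K,E)[p^m]$ and $r_v(\xi)=0$, then the corresponding element of $\Br(E)$ has trivial image in $\Br(F_R)$.
\end{lemma}
\begin{proof}
We work over the strict henselization $\O_v^{sh}$, whose fraction field has Galois group $I_v$. Let $H$ be the identity component of $\E[p^m]$. Reduction gives the exact sequence
$$0\longrightarrow H(\bar K)\longrightarrow E(\bar K)[p^m]\longrightarrow\tilde E(\bar\kappa)[p^m]\longrightarrow0.$$
Lift $\xi$ to $\coh^1(I_v,E[p^m])$. The image of the lift in $\Hom(I_v,\tilde E(\bar\kappa)[p^m])$ is $r_v(\xi)=0$, so the lift comes from $\coh^1(I_v,H(\bar K))$. Hence the isogeny $\E\longrightarrow\E':=\E/H$ kills $\xi$. By \eqref{e:br}, the Brauer class is killed by pull-back along the generic fibre of the dual isogeny $\E'\longrightarrow\E$. As $\tilde E$ is ordinary, $H$ is of multiplicative type, so this dual isogeny is finite \'etale. Consequently, the map $\Spec R^{sh}\longrightarrow\E$ lifts to $\E'$, and the lemma follows.
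\end{proof}

Let $\Omega$ stand for $K^\ab$ or $K^\nil$, and let $\K$ be the corresponding kernel. Passing to the limit in \eqref{e:kummer}, we obtain
$$\theta:\coh^2(X,\Z_p(1))\otimes\Q_p/\Z_p\longrightarrow\Sha(E/K)[p^\infty],$$
with finite cokernel and with kernel of corank $\rho$. Define
$$N:=\{\beta\in\coh^2(X,\Z_p(1))\;\mid\;\theta(\beta\otimes p^{-m})\in\K\text{ for all }m\},\qquad W:=N\otimes\Q_p.$$
These do not depend on $\iota$ or $v$, and
\begin{equation}\label{e:dim}
\cork\bigl(\Sha(E/K)/\K\bigr)[p^\infty]=2p_g+h^{1,1}-\dim W.
\end{equation}
We say that $v$ is \emph{suitable} if $\psi_v\neq1$, in the case $\Omega=K^\ab$, and if $\psi_v\not\equiv1\pmod p$, in the case $\Omega=K^\nil$.

\begin{proposition}\label{p:key}
If there is a suitable ordinary valuation over $\iota$, then the Hodge--Tate map of $X\otimes_\iota\C_p$ vanishes on $W$.
\end{proposition}
\begin{proof}
Choose $\sigma\in G_v$ such that $a=\psi_v(\sigma)-1$ is non-zero, and is a unit if $\Omega=K^\nil$. Let $\beta\in N$. In both cases, Lemma \ref{l:comm} shows that $r_v$ kills $\theta(a\beta\otimes p^{-m})$ for every $m$. Since $\coh^2(F_R,\mu_{p^m})=\Br(F_R)[p^m]$, Lemma \ref{l:brauer} says that $a\beta$ satisfies the hypothesis of Lemma \ref{l:ht}. Thus $a\cdot h_X(\beta)=0$, and so $h_X(\beta)=0$.
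\end{proof}

\subsection{The kernels $\K^\ab$ and $\K^\nil$}\label{su:kernel}
Assume that $E$ is not constant. If $j(E)\in\C$, then $E$ is the twist of a curve $E_0/\C$ by a non-trivial character $G_K\longrightarrow\Aut(E_0)$. In that case, let $C'\longrightarrow C$ be the cyclic cover that it defines, of degree $r\in\{2,3,4,6\}$.

Choose a finitely generated field $k_0\subset\C$ over which $C$, $E$ and $X$ are defined, as well as $E_0$ and $C'\longrightarrow C$ when $j(E)\in\C$. Let $k_1$ be the algebraic closure of $\Q$ in $k_0$, a number field. By spreading out, we find an integer $M$ divisible by $6$ and a ring $R_0$ with fraction field $k_0$, which is \'etale over a polynomial ring over $\O_{k_1}[1/M]$ and has non-empty geometrically irreducible fibres over $\O_{k_1}[1/M]$. We may assume that $X$ has a smooth projective model over $R_0$. If $j(E)\in\C$, we assume the same for $C$, $C'$ and $E_0$, with geometrically connected fibres and with $C'\longrightarrow C$ finite flat. If moreover $j(E_0)$ is transcendental over $\Q$, we arrange that it is non-constant on every fibre of $\Spec R_0$.

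\begin{definition}
The prime $p$ is \emph{admissible} for $\Omega$ if every embedding $k_1\longrightarrow\C_p$ extends to an isomorphism $\iota:\C\longrightarrow\C_p$ such that $\iota(k_0)$ lies in a finite extension of $\Q_p$ and there is a suitable ordinary valuation over $\iota$.
\end{definition}

\begin{lemma}\label{l:adm}
If $j=j(E)\notin\C$, then every odd $p$ is admissible for $K^\ab$, and every $p>2[K:\C(j)]+1$ is admissible for $K^\nil$. If $j\in\C$, then infinitely many $p$ are admissible for $K^\nil$.
\end{lemma}
\begin{proof}
Suppose $j\notin\C$. Extend the given embedding to $k_0$ by sending a transcendence basis to algebraically independent elements of $\Q_p$, and extend it further to an isomorphism $\iota$. Let $v$ be an extension to $K$ of the Gauss valuation of $\C(j)$. The reduction $\tilde\jmath$ of $j$ is transcendental over $\bar\F_p$. Hence $j$ and $j-1728$ are units, and $E$ is a quadratic twist of a curve with good ordinary reduction. Since $p$ is odd and the value group is divisible, the twist is unramified. So $v$ is an ordinary valuation.

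By Igusa's theorem (\cite{igu68}, \cite[\S 12.6]{km85}), the Galois action on the geometric $p$-power torsion points of an elliptic curve over $\bar\F_p(\tilde\jmath)$ with invariant $\tilde\jmath$ maps onto $\Z_p^*/\{\pm1\}$. Thus, the image of $\psi_v$ in $\Z_p^*/\{\pm1\}$ has index at most
$$[\kappa:\bar\F_p(\tilde\jmath)]\leq[K:\C(j)].$$
In particular $\psi_v\neq1$. If $\psi_v\equiv1\pmod p$, then this index is at least $(p-1)/2$. The first assertion follows.

Suppose $j\in\C$. There are infinitely many $p\nmid M$ such that, above each prime $\mathfrak p\mid p$ of $k_1$, the scheme $\Spec R_0$ has a closed point where $E_0$ is ordinary. If $j$ is transcendental, every $p\nmid M$ will do. If $E_0$ has complex multiplication, Deuring's criterion allows us to take $p$ split in the CM field. In the remaining case, the supersingular primes of $k_1$ have density zero \cite[IV, \S 2]{ser68}, so we can take $p$ totally split in $k_1$ and outside a set of density zero.

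Given an embedding of $k_1$ inducing $\mathfrak p$, Hensel's lemma lifts such a closed point to a homomorphism $R_0\longrightarrow\O_F$ extending the embedding, with $F/\Q_p$ finite. The \'etale coordinates can be sent to arbitrary lifts of their residues. We choose these lifts algebraically independent over $\Q$. Then the homomorphism is injective and extends to an isomorphism $\iota$. Let $v$ correspond to the generic point of the special fibre of the resulting smooth model of $C$. The special fibre of $C'$ is integral and $p\nmid r$, so $C'\longrightarrow C$ is unramified at $v$ with residue degree $r$. Therefore, $v$ is ordinary, and $\tilde E$ is the twist of $\tilde E_0/\bar\F_p$ by a character of order $r$. Since $\Aut(E_0)$ acts faithfully on $\tilde E_0(\bar\F_p)[p^\infty]$, the character $\psi_v$ has order $r$. As $r>1$ is prime to $p$, it is non-trivial modulo $p$.
\end{proof}

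\begin{proposition}\label{p:weight}
If $p$ is admissible for $\Omega$, then $\dim W\leq h^{1,1}$.
\end{proposition}
\begin{proof}
The group $\Aut(\C/k_0)$ acts on $K$ and on $X$. Every extension of one of its elements to $\bar K$ preserves $\Omega$, so $W$ is stable under this action. Hence $W$ is a representation of $\pi_1(\Spec R_0[1/p])$. By the theorem of Katz and Lang \cite[Theorem 1]{kl81}, the surjection
$$\pi_1(\Spec (R_0\otimes\Q))^\ab\longrightarrow G_{k_1}^\ab$$
has finite kernel. So, for some $e>0$, the character $(\det W)^e$ comes from a character $\chi:G_{k_1}\longrightarrow1+p\Z_p$. As its target is torsion free, $\chi$ is unramified outside $p$, also at the infinite places. Let $\mathfrak q\nmid Mp$ be a prime of $k_1$. The Frobenius at a closed point of $\Spec R_0$ above $\mathfrak q$ acts on $\coh^2(X,\Q_p(1))$ with eigenvalues of weight $0$ \cite{del74}. Consequently, $\chi(\mathrm{Frob}_{\mathfrak q})$ is an algebraic number all of whose complex absolute values are $1$.

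For each $\mathfrak p\mid p$, take an isomorphism $\iota$ inducing $\mathfrak p$ as in the definition of admissibility, with $\iota(k_0)\subset F$ and $F/\Q_p$ finite. Proposition \ref{p:key} and Theorem \ref{t:ht}(a) give an isomorphism of $G_F$-modules
$$W\otimes\C_p\simeq\C_p^{a_{\mathfrak p}}\oplus\C_p(1)^{b_{\mathfrak p}},\qquad a_{\mathfrak p}\leq h^{1,1},\quad b_{\mathfrak p}\geq0.$$
Thus $\det W$ has Hodge--Tate weight $b_{\mathfrak p}$. By Tate's theorem \cite[\S 3.3]{tat67}, $\chi$ agrees with the $eb_{\mathfrak p}$th power of the cyclotomic character on an open subgroup of the inertia group at $\mathfrak p$. Let $u>1$ be an integer prime to $M$ and $p$-adically close enough to $1$. Evaluating $\chi$ on the Artin symbol of the ideal $(u)$, we get from the reciprocity law
$$\chi((u))=u^{eb},\qquad b=\sum_{\mathfrak p\mid p}[k_{1,\mathfrak p}:\Q_p]\cdot b_{\mathfrak p}.$$
The left-hand side has absolute value $1$, so $b=0$. Hence every $b_{\mathfrak p}$ is zero and $\dim W=a_{\mathfrak p}\leq h^{1,1}$.
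\end{proof}

\begin{proof}[Proof of Theorem {\em\ref{t:all}}]
The inequalities follow from \eqref{e:dim}, Lemma \ref{l:adm} and Proposition \ref{p:weight}. They show that $\K^\ab\neq\Sha(E/K)$ if $E$ is not constant and $p_g>0$.

If $E$ is constant, then a class of order $n$ comes from an element of $\Hom(G_K,E[n])$, and so capitulates in an abelian extension. Suppose $E$ is not constant and $p_g=0$. The irregularity of $X$ then equals the genus $g$ of $C$, so $\chi(\O_X)=1-g$. Since $12\chi(\O_X)$ is the degree of the minimal discriminant, $g\leq1$. If $g=0$, then $X$ is rational and $\Sha(E/K)=\Br(X)=0$. If $g=1$, then $E$ has good reduction everywhere and the groups $E(K_x)$ are divisible. A lift to $\coh^1(K,E[n])$ of a class in $\Sha(E/K)[n]$ is therefore locally trivial. It is killed by an unramified cover of $C$, and such a cover is abelian.
\end{proof}

\section{Dihedral groups and splitting fields}\label{s:dihedral}
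Fix integers $n\geq3$ and $d\geq2$. We say that $\xi\in\coh^1(K,E)$ \emph{requires $D_n$} if $D_n$ is a subquotient of $\Gal(L/K)$ for every finite Galois extension $L/K$ over which $\xi$ becomes trivial.

\subsection{Twists of the Tate curve}\label{su:tate}
Choose a non-constant $t\in K$ and a square-free polynomial $g(t)$ of degree $2d$, none of whose roots is a branch point of $t:C\longrightarrow\mathbb P^1$. Let $k\subset\C$ be a countable algebraically closed field over which $C$, $t$ and $g$ are defined. Take an elliptic curve $E_0:y^2=x^3+ax+b$ over $\C$ with $j(E_0)\notin k$. Let
$$E_1:\;y^2=x^3+ag^2x+bg^3$$
be its twist by the quadratic character $\epsilon$ of $K(\sqrt g)/K$.

\begin{proposition}\label{p:tate}
There is a surjective homomorphism
$$\varphi_1:\Sha(E_1/K)[n]\longrightarrow\Z/n\Z$$
such that every $\xi$ with $\varphi_1(\xi)=1$ requires $D_n$.
\end{proposition}
\begin{proof}
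Let $s_1,s_2$ be reflections generating $D_n$. Send the standard loops around the $2d$ roots of $g$ to $s_1,s_1,s_2,\dots,s_2$. The product of these elements is $1$, so they define a connected $D_n$-cover of $\mathbb P^1$, defined over $k$ and branched only at the roots of $g$. Its branch locus is disjoint from that of $t$, so its pull-back to $C$ is connected. We obtain a surjection
$$(c,\epsilon):G_K\longrightarrow(\Z/n\Z)\rtimes\{\pm1\}=D_n.$$

Choose a non-archimedean absolute value on $\C$, trivial on $k$, with $|j(E_0)|>1$. Extend it to $\C(t)$ by the Gauss norm, and then to $K$. It is trivial on $k(C)$, and its residue field is $\tilde k(C)$, where $\tilde k\supset k$ is the residue field of $\C$. Let $F$ be the completion of $K$. The $D_n$-cover stays connected over $\tilde k$, so $(c,\epsilon)$ is still surjective on $G_F$. Fix $\tau\in G_F$ with $c(\tau)=1$ and $\epsilon(\tau)=1$.

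Over the completion of $\C$, the curve $E_0$ is a Tate curve, with parameter $q$. The map $z\mapsto\log|z|/\log|q|$ on $\bar F^*/q^\Z$ defines a $G_F$-homomorphism
$$\ell:E_1(\bar F)\longrightarrow\R/\Z,$$
where $G_F$ acts on the discrete group $\R/\Z$ through $\epsilon$. Applying $\ell$ and restricting to $\ker(\epsilon|_{G_F})$, we attach to each $\xi\in\coh^1(K,E_1)[n]$ a character
$$\chi_\xi:\ker(\epsilon|_{G_F})\longrightarrow\tfrac1n\Z/\Z.$$
Identify $\frac1n\Z/\Z$ with $\Z/n\Z$ and set $\varphi_1(\xi)=\chi_\xi(\tau)$.

Let $P\in E_0[n]$ correspond to an $n$th root of $q$. Then $\sigma\mapsto c(\sigma)P$ is a cocycle with values in $E_1[n]$, and its class $\xi_0\in\coh^1(K,E_1)[n]$ has $\varphi_1(\xi_0)=1$. We check that $\xi_0$ is locally trivial. If $x\in C$ does not lie over a root of $g$, then the cocycle vanishes on $G_{K_x}$. Otherwise, a generator of $G_{K_x}\simeq\widehat\Z$ acts as $-1$ on the divisible group $E_{1,\mathrm{tors}}$. Hence $\coh^1(K_x,E_{1,\mathrm{tors}})=0$, and so $\coh^1(K_x,E_1)=0$. This proves the surjectivity of $\varphi_1$.

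Finally, suppose $\varphi_1(\xi)=1$, so that $\chi_\xi$ has order $n$. Let $\xi$ become trivial over a finite Galois extension $L/K$. Over $F$, represent $\xi$ by a cocycle on $\Gal(LF/F)$ with values in $E_1(LF)$. Let $f:G_F\longrightarrow\R/\Z$ be the composite of its inflation with $\ell$; it agrees with $\chi_\xi$ on $\ker\epsilon$. If $\epsilon$ were non-trivial on $G_{LF}$, then $\ell(E_1(LF))$ would be killed by $2$, contrary to $n\geq3$. Therefore, the homomorphism
$$(f,\epsilon):G_F\longrightarrow(\R/\Z)\rtimes\{\pm1\}$$
factors through $\Gal(LF/F)\subset\Gal(L/K)$. Its image consists of $n$ rotations and $n$ reflections, and so is isomorphic to $D_n$.
\end{proof}

\begin{proof}[Proof of Theorem {\em\ref{t:index}}]
For $n\leq2$, use \eqref{e:two}. For $n\geq3$, the class $\xi_0$ above has order $n$, hence index $n$, and it requires the non-abelian group $D_n$.
\end{proof}

\subsection{A degeneration}\label{su:degeneration}
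For the rest of the paper, $K=\C(t)$ and $E$ is as in Theorem \ref{t:generic}. Then $X$ is the Weierstrass surface of $E$, and it is simply connected. The zero section and a fibre span a unimodular sublattice of $\coh^2(X(\C),\Z)$, whose orthogonal complement is
$$\Lambda\simeq U^{2d-2}\oplus E_8(-1)^d,$$
with $U$ the hyperbolic plane \cite[\S 4]{djf11}. Fix a generator of $\mu_n$. By \eqref{e:kummer}, we have a surjection
\begin{equation}\label{e:lattice}
\Lambda/n\Lambda\longrightarrow\Sha(E/K)[n],\qquad \lambda\mapsto\xi_\lambda.
\end{equation}

\begin{lemma}\label{l:special}
There is a surjective homomorphism $\varphi:\Lambda/n\Lambda\longrightarrow\Z/n\Z$ such that $\xi_\lambda$ requires $D_n$ whenever $\varphi(\lambda)=1$.
\end{lemma}
\begin{proof}
Let $E_1/\C(t)$ be as in \S\ref{su:tate} and let $X_1$ be its elliptic surface. Consider the Weierstrass family over $\mathbb P^1_{\C[[s]]}$ given by
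\begin{equation}\label{e:family}
y^2=x^3+(ag^2+sA')x+(bg^3+sB'),
\end{equation}
where $A',B'\in\C[t]$ have degrees $4d$, $6d$ and have coefficients algebraically independent over $k(a,b)$. The coefficients of $ag^2+sA'$ and $bg^3+sB'$ are algebraically independent over $\Q$. By means of an isomorphism $\C\simeq\overline{\C((s))}$, we may therefore identify $K$ with $\overline{\C((s))}(t)$ and $X$ with the geometric generic fibre of the family.

The special fibre is the Weierstrass surface of $E_1$. Its singularities are $2d$ rational double points, one above each root of $g$. By simultaneous resolution \cite{art74}, over a finite extension of $\C[[s]]$ the family is dominated by a smooth proper algebraic space $\mathcal X$ with special fibre $X_1$, the map being an isomorphism away from these points. Smooth and proper base change gives
$$\coh^2(X,\mu_n)\simeq\coh^2(\mathcal X,\mu_n)\simeq\coh^2(X_1,\mu_n),$$
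and these isomorphisms preserve the classes of the zero section and of a fibre. Together with \eqref{e:kummer}, they yield a surjection
$$\Lambda/n\Lambda\longrightarrow\Sha(E_1/\C(t))[n],\qquad\lambda\mapsto\xi_{1,\lambda}.$$
Put $\varphi(\lambda)=\varphi_1(\xi_{1,\lambda})$. In view of Proposition \ref{p:tate}, it is enough to show that $\xi_\lambda$ requires $D_n$ if $\xi_{1,\lambda}$ does.

Let $V\subset K$ be the ring of the $s$-adic Gauss valuation, with residue field $\C(t)$. Equation \eqref{e:family} defines an elliptic scheme $\E/V$, which maps to $\mathcal X$. The pull-back of $\lambda$ to $\coh^2(\E,\mu_n)$ has degree zero on the geometric fibres. Through the Leray spectral sequence, it gives a class $z\in\coh^1(V,\E[n])$. By the functoriality of that spectral sequence, the restrictions of $z$ to the generic and the closed point lift $\xi_\lambda$ and $\xi_{1,\lambda}$.

Suppose $\xi_\lambda$ capitulates in a finite Galois extension $L/K$. Let $V_L$ be a valuation ring of $L$ above $V$, with residue field $L_1$. Then $z|_L$ is the Kummer class of a point $Q\in E(L)=\E(V_L)$. Since $V_L$ is normal, the map $\coh^1(V_L,\E[n])\longrightarrow\coh^1(L,E[n])$ is injective, so $z$ is the Kummer class of $Q$ over $V_L$. Restricting to the closed point, we see that $\xi_{1,\lambda}$ capitulates in $L_1$. The extension $L_1/\C(t)$ is Galois, and its group is a quotient of a decomposition subgroup of $\Gal(L/K)$. This proves the lemma.
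\end{proof}

\subsection{The very general curve}\label{su:generic}
Let $S\subset\mathbb A^{10d+2}_{\bar\Q}$ be the open set of pairs $(A,B)$ with smooth Weierstrass surface, and let $\Gamma\subset\mathrm O(\Lambda)$ be the monodromy group of the universal family over $S(\C)$. Denote by $\mathrm{SO}^+(\Lambda)$ the group of isometries of $\Lambda$ lying in the identity component of $\mathrm O(\Lambda\otimes\R)$.

\begin{theorem}\label{t:monodromy}
\begin{enumerate}
\item[(a)] {\em(\cite{lon02}, \cite[\S 4]{djf11})} The group $\Gamma$ contains $\mathrm{SO}^+(\Lambda)$.
\item[(b)] {\em(Eichler; see \cite[Proposition 3.3]{ghs09})} Two primitive vectors of $\Lambda$ with the same square are conjugate under $\mathrm{SO}^+(\Lambda)$.
\end{enumerate}
\end{theorem}

Part (b) holds because $\Lambda$ is even, unimodular and contains $U\oplus U$.

\begin{proposition}\label{p:orbit}
If $\lambda\in\Lambda/n\Lambda$ has order $n$, then $\xi_\lambda$ requires $D_n$.
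\end{proposition}
\begin{proof}
The coefficients of $A$ and $B$ define an embedding $\bar\Q(S)\subset\C$. The group $\Aut(\C/\bar\Q(S))$ surjects onto the \'etale fundamental group of $S$, so it has the same image in $\Aut(\Lambda/n\Lambda)$ as $\Gamma$. An element $\sigma$ of this group, extended to $\bar K$, carries a Galois extension of $K$ splitting $\xi_\lambda$ to one splitting $\xi_{\sigma\lambda}$, with an isomorphic Galois group. Hence the assertion depends only on the $\Gamma$-orbit of $\lambda$.

Lift $\lambda$ to a primitive vector of $\Lambda$, of square $2l$. Since $\Lambda$ is unimodular, the map $\varphi$ of Lemma \ref{l:special} is the pairing with a primitive vector $w$, of square $2m$ say. By Theorem \ref{t:monodromy}(b), we can choose two orthogonal hyperbolic planes in $\Lambda$, with standard bases $e_1,f_1$ and $e_2,f_2$, such that $w=e_1+mf_1$. The vector
$$\lambda'=f_1+e_2+lf_2$$
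is primitive, has square $2l$, and satisfies $\varphi(\lambda')=1$. By Theorem \ref{t:monodromy}, its class lies in the $\Gamma$-orbit of $\lambda$. Now apply Lemma \ref{l:special}.
\end{proof}

\begin{proof}[Proof of Theorem {\em\ref{t:generic}}]
An element of $\Sha(E/K)$ of order $n$ is the image under \eqref{e:lattice} of an element of order $n$, so the first assertion follows from Proposition \ref{p:orbit}.

The sublattice $\Lambda\cap\NS(X)$ is primitive in $\Lambda$. If it were non-zero, it would give an element $\lambda\in\Lambda/3\Lambda$ of order $3$ with $\xi_\lambda=0$, which the proposition forbids. Hence \eqref{e:kummer} gives $\Sha(E/K)\simeq\Lambda\otimes\Q/\Z$, and $\Lambda$ has rank $12d-4$.

For $n\geq3$, the group $D_n$ is not abelian, and it is nilpotent only if $n$ is a power of $2$. Together with \eqref{e:two}, this gives the assertions on $\K^\ab$ and $\K^\nil$.
\end{proof}

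\end{document}
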